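\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short disproof of Fujita's conjecture in char.\ $p>0$]{A short disproof of Fujita's conjecture on surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu, Zhang and Zhang proved that, over any algebraically closed field of characteristic $p>0$ and for any $m\ge 1$, some smooth projective surface $S$ carries an ample divisor $A$ for which $|K_S+mA|$ has a base point. We give a short self-contained proof of their theorem. The base point is detected by one rational function on one curve in $S$.
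\end{abstract}
\maketitle

\section{Introduction}
A basic question about adjoint linear systems is how much positivity makes them free. Fujita \cite{Fu87} predicted that the answer depends only on the dimension.

\begin{conj}[Fujita]\label{conj}
If $A$ is an ample divisor on a smooth complex projective variety $X$, then $|K_X+mA|$ is free for $m\ge\dim X+1$ and very ample for $m\ge\dim X+2$.
\end{conj}

Reider \cite{Re88} settled the case of surfaces. For freeness in arbitrary dimension, Angehrn and Siu \cite{AS95} obtained a quadratic bound, and recent preprints announce a linear bound \cite{Han26} and the conjectured one \cite{OAI26}.

The same statement makes sense in characteristic $p>0$. There it holds for surfaces that are not of general type, by work of Shepherd-Barron \cite{SB91} and Chen \cite{Ch21}; see \cite{YZ26} for a recent account. Gu, L.~Zhang and Y.~Zhang discovered that no bound is valid for all surfaces. The purpose of this note is to give a simpler proof of their result.

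\begin{thm}[{\cite[Thm.~1.2]{GZZ22}}]\label{thm-main}
For every algebraically closed field $\sk$ of characteristic $p>0$ and every integer $m\ge1$, one can find a smooth projective surface $S$ over $\sk$ and an ample Cartier divisor $A$ on $S$ for which $|K_S+mA|$ has a base point.
\end{thm}

We know of two earlier proofs: the original one and a shorter one by Y.~Zhang \cite{Zha22}. Both take for $S$ a generalization of Raynaud's surface \cite{Ra78,Mu13}, built as a cyclic cover of a ruled surface $\PP(\mathcal E)$, where $\mathcal E$ is a subbundle of a Frobenius direct image on a curve. Both compute $K_S$ and decompose the direct image of $\cO_S(K_S+mA)$ following Zheng \cite{Zhe17}. Both then analyze its module structure to reduce to one summand, and show that this summand has a whole fibre in its base locus. In \cite{GZZ22} the last step is an induction along a filtration of a symmetric power of $\mathcal E$, with a \v Cech computation of connecting maps. In \cite{Zha22} it is done by restricting to a pencil of sections of $\PP(\mathcal E)$.

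We keep the surfaces of \cite{GZZ22} but need none of these steps, not even the computation of $K_S$. We write $S$ as a family of plane curves and cut it by one linear equation, obtaining a curve $D$ through the cusp $x$ of a fibre. A power of a coordinate function then maps $\cO_D(K_S+mA)$ to $\omega_D(x)$, isomorphically at $x$. Since $x$ is a base point of $\omega_D(x)$, the theorem follows. The argument also sharpens \cite[Thm.~3.1]{GZZ22} (see Remark~\ref{rmk-all}), and our final example is explicit and defined over $\mathbb F_p$.

The base curve, the surface, the form of the polarization and the numerical condition $(\bigstar)$ below are all due to \cite{GZZ22}. Gluing surfaces of Raynaud type from families of plane curves is a known device; see \cite{Ta92} and \cite[\S~7.2]{Wa17}. The idea of restricting to horizontal curves and applying duality there is Y.~Zhang's \cite[\S~3]{Zha22}, and our curve $D$ lies over a section of $\PP(\mathcal E)$. Lemma~\ref{criterion} is a classical argument of Cayley--Bacharach type (cf.\ \cite{GH78}). Our contribution is the direct argument on $S$ in \S~\ref{sub-proof}.

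\section{The generalized Raynaud surface}\label{sec-surface}
In this section we construct the surface from equations. Throughout, $\sk$ is algebraically closed of characteristic $p>0$. We fix $q=p^n$ with $n\ge1$, and a positive integer $e$ such that
\begin{equation}\tag{$\bigstar$}
l:=\frac{e(qe-3)}{q+1}\ \text{ is an integer and }\ l\ge e(q-2)+q-1.
\end{equation}
Every positive multiple $e$ of $q+1$ qualifies, since then $l\ge qe-3=e(q-2)+2e-3$. Put $d=qe$. Condition $(\bigstar)$ gives $l>0$, and hence $d\ge4$.

\subsection{The base curve}
Let $C\subseteq\PP^2$ be the closure of the affine curve
\[
U_1:\quad u^d-u=z^{d-1}.
\]
The derivative of the left side is $-1$, so $U_1$ is smooth and $z\colon U_1\to\mathbb A^1$ is \'etale. The line at infinity meets $C$ in a single point $\infty$. This point is the origin in the coordinates $\xi=1/z$ and $t=u/z$, in which $C$ has the equation
\[
t^d=\xi\,(1+\xi^{d-2}t).
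\]
Thus $C$ is a smooth, hence irreducible, plane curve, $t$ is a local parameter at $\infty$, and $z$ has a pole of order $d$ there. The same equation gives $z-t^{-d}=\xi^{d-2}t^{1-d}$, which vanishes at $\infty$ to order $d(d-3)+1=q(q+1)l+1$. Writing $z_1=z$, we therefore have
\begin{equation}\label{eq-z}
z_1=t^{q(q+1)l}z_2+t^{-qe}
\end{equation}
for a local parameter $z_2$ at $\infty$. Choose an open neighbourhood $U_2$ of $\infty$ on which $t$ and $z_2$ are regular, $z_2$ is \'etale, and $t$ vanishes only at $\infty$.

\subsection{A family of plane curves over $C$}
For $i=1,2$, define $S_i\subseteq U_i\times\PP^2$ by
\begin{equation}\label{eq-S}
W_i^{q+1}=X_i\,(Y_i^q-z_iX_i^q).
\end{equation}
Glue the two products over $U_1\cap U_2$ by the invertible linear substitution
\begin{equation}\label{eq-glue}
X_1=X_2,\qquad Y_1=t^{(q+1)l}\,Y_2+t^{-e}X_2,\qquad W_1=t^{ql}\,W_2 .
\end{equation}
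The result is the projectivization of a rank three vector bundle on $C$. By \eqref{eq-z}, the substitution turns the equation of $S_1$ into $t^{q(q+1)l}$ times that of $S_2$. So the $S_i$ glue to a projective scheme $S$ of pure dimension two with a morphism $f\colon S\to C$. We write $F_Q=f^*Q$ for $Q\in C$, and $\Gamma$ for the section of $f$ given by $X_i=W_i=0$.

\begin{lem}\label{lem-S}
With this notation, the following hold.
\begin{enumerate}
\item $S$ is smooth and irreducible, and the fibres of $f$ are integral.
\item Over $U_i$, the function $s_i=W_i/Y_i$ is a local equation of $\Gamma$ at each point of $\Gamma$, and $X_i$ cuts out $(q+1)\Gamma$.
\item $\Gamma+f^*R$ is ample for every divisor $R$ of positive degree on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We drop the index $i$. The derivatives of $W^{q+1}-XY^q+zX^{q+1}$ with respect to the \'etale coordinate $z$, to $W$ and to $X$ are $X^{q+1}$, $W^q$ and $zX^q-Y^q$. They have no common zero, so $S$ is smooth. After a linear change of $Y$, each fibre becomes the integral curve $W^{q+1}=XY^q$. Hence $S$ is connected, and so irreducible.

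(2) By \eqref{eq-S}, $X_i$ vanishes only on $\Gamma$, and near $\Gamma$ the function $X_i/Y_i$ is a unit times $s_i^{q+1}$. Both assertions follow.

(3) By \eqref{eq-glue}, $s_1/s_2$ restricts to $t^{-l}$ on $\Gamma$. So $s_1$ defines a rational section of $\cO_\Gamma(-\Gamma)$ with divisor $-l\cdot\infty$. Therefore $\Gamma^2=l>0$, and both $\Gamma$ and $f^*R$ are nef. An integral curve on $S$ either is a fibre and meets $\Gamma$ positively, or dominates $C$ and meets $f^*R$ positively. Thus $\Gamma+f^*R$ has positive square and positive degree on every curve, and is ample by the Nakai--Moishezon criterion \cite[V, Thm.~1.10]{Har77}.
\end{proof}

\section{Base points of adjoint linear systems}
We now locate the base point, with the notation of \S~\ref{sec-surface}.

\begin{thm}\label{thm-bp}
Let $1\le m\le q$ and $Q\in C\setminus\{\infty\}$, and let $c\in\sk$ satisfy $c^q=z(Q)$. Put
\[
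L=m\Gamma+(m-1)F_\infty+F_Q .
\]
Then the point $x\in F_Q$ with $[X_1:Y_1:W_1]=[1:c:0]$ is a base point of $|K_S+L|$.
\end{thm}

\subsection{A criterion for base points}
Let $D$ be a nonzero effective divisor on a smooth projective surface $S$, and put $\omega_D=\cO_D(K_S+D)$. By adjunction and Serre duality \cite[III, \S~7]{Har77}, we have $h^1(D,\omega_D\otimes\mathcal N)=h^0(D,\mathcal N^{-1})$ for every invertible sheaf $\mathcal N$ on $D$. Here $D$ may be singular or reducible.

\begin{lem}\label{criterion}
Let $x$ be a smooth point of $D$ and $L$ a divisor on $S$. If $\cO_D(D-L)\otimes\cO_D(x)$ has a global section that does not vanish at $x$, then $x$ is a base point of $|K_S+L|$.
\end{lem}

\begin{proof}
Suppose that some section of $\cO_S(K_S+L)$ does not vanish at $x$. Restricting it to $D$ and multiplying by the given section, we get a section of $\omega_D(x)$ that does not vanish at $x$. The cohomology sequence of
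\[
0\to\omega_D\to\omega_D(x)\to\sk(x)\to0
\]
then shows that $h^1(\omega_D)=h^1(\omega_D(x))$, that is, $h^0(\cO_D)=h^0(\cO_D(-x))$. This is false, because the constant function $1$ does not vanish at $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-bp}}\label{sub-proof}
Put $\varepsilon=1-ct^e$, a unit at $\infty$. By \eqref{eq-glue},
\[
Y_1-cX_1=t^{-e}\bigl(\varepsilon X_2+t^{(q+1)l+e}\,Y_2\bigr).
\]
So we may define an effective divisor $D$ on $S$ by
\begin{equation}\label{eq-D}
Y_1=cX_1\ \text{ on }S_1,\qquad \varepsilon X_2=-t^{(q+1)l+e}\,Y_2\ \text{ on }S_2 .
\end{equation}
By Lemma~\ref{lem-S}(2), $\dv(Y_1/X_1-c)=D-(q+1)\Gamma-eF_\infty$. Hence
\[
D-L\ \sim\ G:=(q+1-m)\Gamma+(e+1-m)F_\infty-F_Q .
\]

Put $w=W_1/X_1$. Over $U_1$ the curve $D$ misses $\Gamma$, and by \eqref{eq-S} it is the curve
\begin{equation}\label{eq-w}
w^{q+1}=z(Q)-z
\end{equation}
in $U_1\times\mathbb A^1$. This curve is smooth because $z$ is \'etale. Its only point over $Q$ is $x$, and $w$ is a local parameter there. By \eqref{eq-D}, the only point of $D$ over $\infty$ is $o=\Gamma\cap F_\infty$. In particular, the divisor $D$ is reduced and has no component in common with $G$.

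By Lemma~\ref{criterion}, it is enough to show that \emph{the rational function $w^q$ is a global section of $\cO_D(G|_D+x)$ that generates this sheaf at $x$.} Away from $x$ and $o$, the divisor $G|_D+x$ is zero and $w$ is regular. At each of these two points we multiply $w^q$ by a local equation of $G|_D+x$.

\smallskip
\emph{At $x$.} A local equation is $w/(z(Q)-z)$. By \eqref{eq-w} its product with $w^q$ is $1$, so $w^q$ is a generator.

\smallskip
\emph{At $o$.} A local equation is $s_2^{q+1-m}t^{e+1-m}$. On $D$, equations \eqref{eq-D} and \eqref{eq-glue} give
\[
\varepsilon s_2=-t^{(q+1)l+e}\,W_2/X_2=-t^{l+e}w .
\]
By \eqref{eq-w}, it follows that $\varepsilon s_2w^q=t^{l+e}(z-z(Q))$. Therefore
\[
w^q\cdot s_2^{q+1-m}\,t^{e+1-m}
=\varepsilon^{-1}\cdot s_2^{q-m}\cdot t^{\,l-e(q-2)-(m-1)}\cdot\bigl(t^{qe}(z-z(Q))\bigr).
\]
The exponents of $s_2$ and $t$ on the right are nonnegative, by $m\le q$ and $(\bigstar)$. The last factor is regular because $z$ has a pole of order $qe$ at $\infty$. So the product is regular at $o$, as required. \qed

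\subsection{Conclusion}
We can now deduce Theorem~\ref{thm-main}. Given $\sk$ and $m$, take $q=p^n\ge m$ with $n\ge 1$, and $e=m(q+1)$. Then $(\bigstar)$ holds and $d=mq(q+1)$. Let $Q\in U_1$ be the point $u=z=0$. It is the only zero of $u=tz$, whose only pole is $\infty$, of order $d-1$. Hence $(d-1)(Q-\infty)\sim0$. The divisor
\[
A=\Gamma+F_\infty+q(q+1)(F_Q-F_\infty)
\]
is ample by Lemma~\ref{lem-S}(3), and
\[
mA=m\Gamma+mF_\infty+d\,(F_Q-F_\infty)\sim m\Gamma+(m-1)F_\infty+F_Q .
\]
By Theorem~\ref{thm-bp}, the point $[1:0:0]$ of $F_Q$ is a base point of $|K_S+mA|$. This proves Theorem~\ref{thm-main}, with $S$, $A$ and the base point all defined over $\mathbb F_p$. \qed

\begin{rmk}\label{rmk-all}
Forgetting $W_i$ exhibits $S$ as the cyclic cover of degree $q+1$ constructed in \cite[\S~2]{GZZ22}. Our $\Gamma$ is their $\Gamma_1$, and our $x$ is their $\Gamma_2\cap f^{-1}(Q)$. If $mR\sim(m-1)\cdot\infty+Q$, then $m(\Gamma+f^*R)\sim L$. So Theorem~\ref{thm-bp} recovers \cite[Thm.~3.1]{GZZ22} under the same numerical hypotheses, and shows that the dense open set of points $Q$ in that theorem can be taken to be all of $C\setminus\{\infty\}$.
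\end{rmk}

\end{document}
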